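\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\zhat}{\hat{Z}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Rzz}{R_{00}}
\newcommand{\RVzz}{R_{V_00}}
\newcommand{\Vd}{V^{\#}}

\title[Counting resonances on cylinders]
{Counting resonances on infinite cylinders by a Fredholm index}
\author{Claude}
\date{Autonomous unpublished manuscript}

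\begin{document}

\begin{abstract}
We give a short proof of Christiansen's theorem on the high energy resonances
of $-\Delta+V$ on $\Rd\times\Sph$, $d$ odd. The theorem says that if the
average of $V$ over the circle has a nonzero resonance of multiplicity $m$ on
$\Rd$, then $V$ has exactly $2m$ resonances in a corresponding shrinking disk
near each high threshold. An estimate on a single resonant state keeps the
resonances off the boundary of the disk while $V$ is deformed into its
average. The number of resonances inside is minus the index of a
multiplication operator, and so does not change. The same estimate gives the
accompanying resonance-free regions, and a refinement of it gives their
improvement for smooth potentials.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

We consider $-\Delta+V$ on the product $X=\Rd\times\Sph$, where $d$ is odd and
the potential $V\in L^\infty_c(X)$ may be complex-valued. Christiansen
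\cite{Chr} proved that the resonances near a high threshold are governed by
the average $V_0$ of $V$ over the circle. The purpose of this note is to give
a simpler proof.

The resolvent $R_V(\zeta)=(-\Delta+V-\zeta^2)^{-1}$, defined at first for
large $\Im\zeta$, continues meromorphically to the smallest Riemann surface
$\zhat$ on which all the functions $\tau_k(\zeta)=(\zeta^2-k^2)^{1/2}$,
$k=0,1,2,\dots$, are single-valued. Its poles are the \emph{resonances}. The
\emph{physical space} is the part of $\zhat$ where every $\Im\tau_k$ is
positive. As in \cite{Chr}, $B_l(\rho)$ is the component of
$\{|\tau_l|<\rho\}$ that meets both the physical space and
$\{\Re\tau_0>0\}$. When $\rho^2<2l-1$, the coordinate $z=\tau_l(\zeta)$
identifies it with the disk $\{|z|<\rho\}$.

Let $V_j(x)=\frac1{2\pi}\int_0^{2\pi}V(x,\theta)e^{-ij\theta}\,d\theta$. We
assume throughout that
\begin{equation}\label{eq:hyp}
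\|V_j\|_{L^\infty}=O(|j|^{-\delta})\ \text{ as }|j|\to\infty,
\qquad\text{where }0<\delta\le 1/2 .
\end{equation}
We write $\Delta_0$ for the Laplacian on $\Rd$, and $\RVzz(\lambda)$ for the
continuation of $(-\Delta_0+V_0-\lambda^2)^{-1}$ to $\lambda\in\mathbb C$.
For either resolvent, the \emph{multiplicity} of a pole is the dimension of
the space spanned by the ranges, on $L^2_c$, of the coefficients of the
principal part.

The main result is \cite[Theorem 1.1]{Chr}.

\begin{thm}\label{thm:count}
Assume \eqref{eq:hyp}. Let $\lambda_0\neq0$ be a pole of $\RVzz$ of
multiplicity $m$, and let $\rho>|\lambda_0|$. There are $C_0,L>0$ such that,
for every integer $l>L$, the set
\[
\{\zeta\in B_l(\rho):\ |\tau_l(\zeta)-\lambda_0|<C_0\,l^{-\delta/m}\}
\]
contains exactly $2m$ resonances of $-\Delta+V$, counted with multiplicity.
This remains true if the exponent $\delta/m$ is replaced by $\delta/r$, where
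$r\le m$ is the order of the pole.
\end{thm}

Its companion says that all resonances in $B_l(\rho)$ lie close to poles of
$\RVzz$.

\begin{thm}\label{thm:free}
Assume \eqref{eq:hyp} and let $\rho>0$. Let $\Lambda$ be the set of poles
$\lambda$ of $\RVzz$ with $|\lambda|\le\rho$, and let $r(\lambda)$ be the
order of $\lambda$. There are $C,L>0$ such that, for every integer $l>L$, each
resonance $\zeta\in B_l(\rho)$ of $-\Delta+V$ satisfies
\[
|\tau_l(\zeta)-\lambda|\le C\,l^{-\delta/r(\lambda)}
\quad\text{for some }\lambda\in\Lambda .
\]
In particular, there is no such resonance if $\Lambda$ is empty. If
$V\in C_c^\infty(X)$, then $\delta$ may be replaced by $2$.
\end{thm}

Since the order of a nonzero pole is at most its multiplicity,
Theorem~\ref{thm:free} contains all of \cite[Theorem 1.2]{Chr}. It also
contains the resonance-free statements of \cite[Theorem 1.3]{Chr}. We do not
reprove the count at $\lambda_0=0$ in the latter theorem, or the subsequent
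results of \cite{Chr}.

\subsection{Relation to previous work}
Both theorems are due to Christiansen. (The order of the pole is used in
\cite{Chr} only at the origin, but the method there allows it elsewhere too.)
They were motivated by Drouot's work \cite{Dro} on highly oscillatory
potentials, which rests on regularized determinants.

The proof in \cite[Sections 4 and 5]{Chr} has two stages. First, multiplicities
are expressed as the logarithmic residues of Gohberg and Sigal \cite{GoSi}, the
problem is reduced to the modes $e^{\pm il\theta}$, and the operator Rouch\'e
theorem counts the resonances in a disk of fixed size. Second, the disk is
shrunk by splitting $R_{V_0}$ into regular and singular parts and estimating a
Neumann series. We know of no later simplification. The proof below uses no
traces, determinants, Gohberg--Sigal theory or unique continuation, and it
works on the small disk from the start. Apart from textbook functional
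analysis and elliptic regularity, its only input is the standard bound
\eqref{eq:free} on the free resolvent of $\Rd$.

Several ingredients are borrowed. The two sources of smallness,
\eqref{eq:G} and \eqref{eq:PVP}, are those of \cite{Chr}, and the cancellation
in \eqref{eq:cancel} appears in \cite[Section 8]{Chr}. We prove them again.
Lemma~\ref{l:chain} is the familiar Jordan chain argument; compare
\cite[Theorem 2.5]{DyZw}. Counting zeros by an index is the classical idea
behind the index theorem for Toeplitz and Wiener--Hopf operators
\cite{GoKr}. Corollary~\ref{c:homotopy} can also be obtained from \cite{GoSi},
once the two notions of multiplicity have been matched. The point of
Proposition~\ref{p:index} is that taking residues identifies the cokernel
directly with the spaces that define the multiplicity of a resonance.

\subsection{Ideas from the proofs}
Deform the potential along $W_t=V_0+t(V-V_0)$, $0\le t\le1$. A resonant state
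of $W_t$ near the $l$th threshold is concentrated in the modes
$e^{\pm il\theta}$, and between these modes $V-V_0$ acts with norm
$O(l^{-\delta})$. Hence a resonance can occur only where the cut-off
resolvent $\RVzz$ has size at least $cl^{\delta}$. This keeps all resonances,
for all $t$, off the circle $|z-\lambda_0|=C_0l^{-\delta/m}$.

Now let $I+W_tR_0(z)$ act by multiplication on bounded holomorphic functions
in the enclosed disk. This operator is injective, and the codimension of its
range is the number of resonances in the disk. That number is therefore the
same for $t=1$ as for $t=0$, where separation of variables gives $2m$.

\subsection{Organization}
Sections~\ref{s:notation} and~\ref{s:resolvent} fix notation and recall the
continuation of the resolvent. Section~\ref{s:index} expresses the number of
resonances as an index. Section~\ref{s:proofs} proves
Theorem~\ref{thm:count} and the first part of Theorem~\ref{thm:free}.
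Section~\ref{s:smooth} is needed only for the statement about smooth
potentials.

\section{Notation and conventions}\label{s:notation}

\begin{itemize}
\item $\Omega\subset\Rd$ is an open ball such that $V$ is supported in
$\Omega\times\Sph$, and $\chi=\chi(x)$ is its indicator function. We regard
$\cH=L^2(\Omega\times\Sph)$ as a subspace of $L^2_c(X)$.
\item $W$ and $W'$ stand for arbitrary bounded potentials supported in
$\Omega\times\Sph$. We put $\Vd=V-V_0$ and $W_t=V_0+t\Vd$ for $0\le t\le1$.
\item $\cP_k$ is the orthogonal projection onto the functions
$a(x)e^{ik\theta}+b(x)e^{-ik\theta}$. We put $\cP=\cP_l$ and $\cQ=I-\cP_l$.
Operators on $\Rd$ act on functions on $X$ in the variable $x$, and so commute
with these projections.
\item The radius $\rho$ is fixed and $l\ge\rho^2+1$. Functions on $B_l(\rho)$
are written in the coordinate $z=\tau_l$.
\item Unmarked norms are $L^2$ norms or operator norms on $L^2$. The positive
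constants $C$ and $c$ may depend on $V$, $\Omega$ and $\rho$, but never on
$l$, $z$ or $t$.
\end{itemize}

\section{The free resolvent and continuation to $\zhat$}\label{s:resolvent}

\subsection{Continuation of the resolvent}
The convolution operator $\Rzz(\lambda)=(-\Delta_0-\lambda^2)^{-1}$ continues
from $\Im\lambda>0$ to a holomorphic family $L^2_c(\Rd)\to H^2_\loc(\Rd)$ on
$\mathbb C\setminus\{0\}$. At $0$ it is holomorphic if $d\ge3$, and has a
simple pole of rank one if $d=1$. Moreover,
\begin{equation}\label{eq:free}
\|\chi\Rzz(\lambda)\chi\|\le C|\lambda|^{-1}e^{C\max(0,-\Im\lambda)} .
\end{equation}
For $d\geq 3$ this is \cite[Theorem 3.1]{DyZw}. For $d=1$ it is read off from
the kernel $\frac{i}{2\lambda}e^{i\lambda|x-x'|}$.

The continuation on $X$ is standard \cite{Mel,Chr}, and we recall it for the
sake of the formulas. Near any point of $\zhat$, all but finitely many
$\tau_k$ have positive imaginary part, and $|\tau_k|\to\infty$. So
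$R_0=\sum_k\Rzz(\tau_k)\cP_k$ continues to $\zhat$. By \eqref{eq:free} the
cut-off sum converges in norm, and hence is compact. The operator
\[
A_W=I+WR_0:\cH\to\cH
\]
is invertible in the physical space when $\Im\zeta$ is large. By the
meromorphic Fredholm theorem \cite[Appendix C]{DyZw}, $A_W^{-1}$ is
meromorphic on $\zhat$, with principal parts of finite rank. The same is then
true of
\begin{equation}\label{eq:RW}
R_W=R_0-R_0A_W^{-1}WR_0:\ L^2_c(X)\to L^2_\loc(X).
\end{equation}
The same construction on $\Rd$ continues $\RVzz$. The identities
\begin{equation}\label{eq:resid}
R_W=R_{W'}-R_{W'}(W-W')R_W=R_{W'}-R_W(W-W')R_{W'}
\end{equation}
persist under continuation. For $W'=0$ they give, on $\cH$,
\begin{equation}\label{eq:A}
R_WA_W=R_0,\qquad A_W^{-1}=I-WR_W .
\end{equation}
Also by continuation, we have on $B_l(\rho)$
\begin{equation}\label{eq:pde}
(-\Delta+W-l^2-z^2)R_W(z)=I,\qquad \cP R_{V_0}(z)=\RVzz(z)\cP .
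\end{equation}

\subsection{The modes $k\neq l$}
On $B_l(\rho)$ we have $\tau_k^2=z^2+l^2-k^2$. If $k\ne l$, it follows that
$|\tau_k|^2\ge2l-1-\rho^2\ge l$. If $k>l$, then $\tau_k^2$ has negative real
part throughout the disk, so $\Im\tau_k$ stays positive. If $k<l$, then
\[
2(\Im\tau_k)^2=|\tau_k^2|-\Re\tau_k^2\le|z|^2-\Re z^2\le2\rho^2 .
\]
By \eqref{eq:free} and the orthogonality of the modes, the operator
$G(z)=\cQ R_0(z)=\sum_{k\ne l}\Rzz(\tau_k)\cP_k$ is holomorphic for
$|z|<\rho$, and
\begin{equation}\label{eq:G}
\|\chi G(z)\chi\|\le Cl^{-1/2}.
\end{equation}
In particular, $R_0(z)=\Rzz(z)\cP+G(z)$ and $A_W(z)$ are holomorphic for
$0<|z|<\rho$.

\section{Multiplicities of poles and a Fredholm index}\label{s:index}

\begin{lemma}\label{l:chain}
Let $H$ be $-\Delta+W-l^2$ on $X$, or $-\Delta_0+V_0$ on $\Rd$. Suppose that
an $L^2_\loc$-valued function $u(z)$ has a pole of order $n\ge1$ at
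$z_0\ne0$, and that $(H-z^2)u(z)$ is holomorphic at $z_0$. Then the residues
\[
v_j=\Res_{z=z_0}\,(z^2-z_0^2)^ju(z),\qquad 0\le j<n,
\]
are linearly independent. In particular, $\Res_{z_0}u\ne0$.
\end{lemma}

\begin{proof}
The function $(z^2-z_0^2)^j(H-z^2)u(z)$ has no residue at $z_0$, which says
that $(H-z_0^2)v_j=v_{j+1}$. We have $v_n=0$, while $v_{n-1}$ is
$(2z_0)^{n-1}$ times the leading coefficient of $u$ and so is nonzero. If a
linear relation had its first nonzero coefficient at $v_j$, then applying
$H-z_0^2$ to it $n-1-j$ times would give $v_{n-1}=0$.
\end{proof}

Taking $u(z)=\RVzz(z)h$ for a suitable $h\in L^2_c(\Rd)$ shows that the order
of a nonzero pole of $\RVzz$ is at most its multiplicity.

Let $D$ be an open disk with $\overline D\subset\{0<|z|<\rho\}$, and let
$N(W)$ be the number of poles of $R_W$ in $D$, counted with multiplicity. Let
$\cO$ be the Banach space of bounded holomorphic functions $D\to\cH$, with the
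supremum norm. Define the bounded operator $\bA_W$ on $\cO$ by
$(\bA_Wf)(z)=A_W(z)f(z)$.

\begin{prop}\label{p:index}
If $R_W$ has no pole on $\partial D$, then $\bA_W$ is injective and its range
has codimension $N(W)$.
\end{prop}

\begin{proof}
Let $z_1,\dots,z_J$ be the poles of $R_W$ in $D$. By \eqref{eq:A}, $A_W(z)$ is
invertible at every other point of $\overline D$, so $\bA_W$ is injective. Let
$E_j$ be the span of the ranges of the coefficients of the principal part of
$R_W$ at $z_j$. By definition, $\sum_j\dim E_j=N(W)$. It is enough to show
that the map
\[
\Phi:\cO\to E_1\oplus\dots\oplus E_J,\qquad
\Phi f=\Big(\Res_{z=z_j}R_W(z)f(z)\Big)_{j=1}^J,
\]
is onto and has kernel $\bA_W\cO$.

\emph{The map is onto.} Given $h\in L^2_c(X)$ and a scalar polynomial $p$, let
$f=-p\,WR_0h\in\cO$. By \eqref{eq:resid}, $R_Wf=p\,R_Wh-p\,R_0h$, and the last
term is holomorphic in $D$. Fix $j$ and $k\geq1$. Choose $p$ to agree to high
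order with $(z-z_j)^{k-1}$ at $z_j$, and to vanish to high order at the other
poles. Then the $j$th entry of $\Phi f$ is the coefficient of $(z-z_j)^{-k}$
in $R_Wh$, and the other entries are zero. Such vectors span
$E_1\oplus\dots\oplus E_J$.

\emph{The kernel.} If $f=\bA_Wg$, then $R_Wf=R_0g$ is holomorphic in $D$, so
$\Phi f=0$. Conversely, suppose $\Phi f=0$. By \eqref{eq:pde},
Lemma~\ref{l:chain} applies to $u=R_Wf$ at any of its poles. As all its
residues vanish, $u$ has no poles. Hence $g=A_W^{-1}f=f-Wu$ is holomorphic in
$D$. It is bounded because $A_W^{-1}$ is bounded near $\partial D$. So
$f=\bA_Wg$ with $g\in\cO$.
\end{proof}

\begin{cor}\label{c:homotopy}
If none of the resolvents $R_{W_t}$, $0\le t\le1$, has a pole on $\partial D$,
then $N(V)=N(V_0)$.
\end{cor}

\begin{proof}
The operators $\bA_{W_t}$ depend continuously on $t$ in norm. By
Proposition~\ref{p:index} they are Fredholm of index $-N(W_t)$, and the index
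is locally constant. (Explicitly, $\bA_{W_t}$ has a bounded left inverse $Y$,
and $\bA_{W_s}=\big(I+(\bA_{W_s}-\bA_{W_t})Y\big)\bA_{W_t}$, where the first
factor is invertible for $s$ near $t$.)
\end{proof}

\section{An estimate on resonant states: Proofs of
Theorems~\ref{thm:count} and~\ref{thm:free}}\label{s:proofs}

\begin{prop}\label{p:state}
There are $c,L>0$ with the following property. If $l>L$, $0\le t\le1$, and
$z_0$, $|z_0|<\rho$, is a pole of $R_{W_t}$ but not of $\RVzz$, then
\[
\|\chi\RVzz(z_0)\chi\|\ge c\,l^{\delta}.
\]
\end{prop}

\begin{proof}
Let $u\ne0$ be in the range of the most singular Laurent coefficient of
$R_{W_t}$ at $z_0$. By \eqref{eq:resid} and \eqref{eq:pde},
\[
\cQ R_{W_t}=G-GW_tR_{W_t},\qquad
\cP R_{W_t}=\RVzz\cP-t\RVzz\cP\Vd R_{W_t}.
\]
Both $G$ and $\RVzz$ are holomorphic at $z_0$, so comparing the most singular
terms gives
\begin{equation}\label{eq:state}
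\cQ u=-G(z_0)W_tu,\qquad \cP u=-t\RVzz(z_0)\cP\Vd u .
\end{equation}
The right-hand sides depend only on $\chi u$. Thus $\chi u\ne0$, and we may
assume $\|\chi u\|=1$.

The first equation and \eqref{eq:G} give $\|\chi\cQ u\|\le Cl^{-1/2}$. For
large $l$ it follows that $\|\chi\cP u\|\ge1/2$, and the second equation gives
\begin{equation}\label{eq:lower}
\tfrac12\le\|\chi\RVzz(z_0)\chi\|\,\|\cP\Vd u\| .
\end{equation}
Since $\Vd$ has average zero,
$\cP\Vd(ae^{il\theta}+be^{-il\theta})
=V_{2l}\,be^{il\theta}+V_{-2l}\,ae^{-il\theta}$. So by \eqref{eq:hyp},
\begin{equation}\label{eq:PVP}
\|\cP\Vd\cP\|=\max_\pm\|V_{\pm2l}\|_{L^\infty}\le Cl^{-\delta}.
\end{equation}
As $\delta\le1/2$, we get
$\|\cP\Vd u\|\le\|\cP\Vd\cP u\|+\|\Vd\cQ u\|\le Cl^{-\delta}$. Now use
\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $\mu$ be either $m$ or $r$. We saw after Lemma~\ref{l:chain} that
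$r\le m$. So there is a $C_1$ such that, on a punctured neighborhood of
$\lambda_0$, $\RVzz$ is holomorphic and
\[
\|\chi\RVzz(z)\chi\|\le C_1|z-\lambda_0|^{-\mu}.
\]
With $c$ as in Proposition~\ref{p:state}, choose $C_0$ so that
$C_1C_0^{-\mu}<c$, and let
\[
D=\{z:\ |z-\lambda_0|<C_0\,l^{-\delta/\mu}\}.
\]
For large $l$, the closed disk lies in $\{0<|z|<\rho\}$ and contains no pole
of $\RVzz$ other than $\lambda_0$, and $\|\chi\RVzz\chi\|<c\,l^\delta$ on
$\partial D$. By Proposition~\ref{p:state}, no $R_{W_t}$ has a pole on
$\partial D$. By Corollary~\ref{c:homotopy}, $N(V)=N(V_0)$.

It remains to compute $N(V_0)$. Since $V_0$ commutes with $\cQ$,
\eqref{eq:RW} and \eqref{eq:pde} give
\[
R_{V_0}=\RVzz\cP+G-G(I+V_0G)^{-1}V_0G .
\]
For large $l$, \eqref{eq:G} shows that $I+V_0G$ is invertible on $\cH$
throughout $D$, so only the first term has a pole. That term consists of two
copies of $\RVzz$, one for each of $e^{\pm il\theta}$. Hence $N(V_0)=2m$.
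\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free} for $V\in L^\infty_c(X)$]
For $|z|\le\rho$ and $z\notin\Lambda$ we have
\[
\|\chi\RVzz(z)\chi\|\le
C\Big(1+\sum_{\lambda\in\Lambda}|z-\lambda|^{-r(\lambda)}\Big).
\]
Let $z_0$ be a resonance with $|z_0|<\rho$. If $z_0\in\Lambda$, there is
nothing to prove. Otherwise the left side is at least $c\,l^\delta$ at $z_0$,
by Proposition~\ref{p:state} with $t=1$. For large $l$, one of the finitely
many terms $|z_0-\lambda|^{-r(\lambda)}$ must then be at least $l^\delta/C$.
\end{proof}

\section{Proof of the smooth case of Theorem~\ref{thm:free}}\label{s:smooth}

Let $V\in C_c^\infty(X)$, and let $z_0$ and $u$ be as in the proof of
Proposition~\ref{p:state}, with $t=1$ and $\|\chi u\|=1$. We will show that
\begin{equation}\label{eq:goal}
\|\cP\Vd u\|\le Cl^{-2}
\end{equation}
for large $l$. Then \eqref{eq:lower} gives
$\|\chi\RVzz(z_0)\chi\|\ge c\,l^2$, and the preceding proof applies with $2$
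in place of $\delta$.

The most singular term in the first identity of \eqref{eq:pde} gives
\begin{equation}\label{eq:T}
(-\partial_\theta^2-l^2)u=Tu,\qquad\text{where }T=\Delta_0+z_0^2-V .
\end{equation}
In particular, $u$ is smooth. Choose balls
$\Omega_2\Subset\Omega_1\Subset\Omega_0=\Omega$ with $V$ supported in
$\Omega_2\times\Sph$, and set
\[
\|w\|_j^2=\sum_{|\alpha|\le2j}
\|\partial_x^\alpha w\|^2_{L^2(\Omega_j\times\Sph)},\qquad j=0,1,2.
\]

\begin{lemma}\label{l:reg}
For large $l$ we have $\|u\|_2\le C$.
\end{lemma}

\begin{proof}
Let $j$ be $1$ or $2$. Applying $\cP$ to \eqref{eq:T} gives
$\Delta_0\cP u=\cP(V-z_0^2)u$. So $\|\cP u\|_j\le C\|u\|_{j-1}$, by the
interior elliptic estimate for $\Delta_0$. Since $G$ commutes with
$\partial_x$, the first equation in \eqref{eq:state} and \eqref{eq:G} give
$\|\cQ u\|_j\le Cl^{-1/2}\|u\|_j$. Thus $\|u\|_j\le C\|u\|_{j-1}$ for large
$l$. Finally, $\|u\|_0=1$.
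\end{proof}

\begin{proof}[Proof of \eqref{eq:goal}]
Let $S=\sum_{k\ne l}(k^2-l^2)^{-1}\cP_k$. This operator acts only in $\theta$
and has norm at most $1/l$. By \eqref{eq:T} we have $\cQ u=STu$. Using this
twice, together with $S\cP=0$, we find
\[
\cQ u=ST\cP u+ST\cQ u=-SV\cP u+STSTu .
\]
Since $\cP\Vd\cQ=\cP V\cQ$, it follows that
\[
\cP\Vd u=\cP\Vd\cP u-\cP VSV\cP u+\cP VSTSTu .
\]
The coefficients $\|V_j\|_{L^\infty}$ decay faster than any power of $|j|$, so
the first term on the right is $O(l^{-\infty})$ by the equality in
\eqref{eq:PVP}. The third has norm at most $Cl^{-2}\|u\|_2$, which is
$O(l^{-2})$ by Lemma~\ref{l:reg}. For the second, we compute
\[
\cP VSV(ae^{il\theta})=a\sum_{j\ne0,-2l}
\frac{V_{-j}V_j\,e^{il\theta}+V_{-2l-j}V_j\,e^{-il\theta}}{j(2l+j)} .
\]
Each product $V_{-2l-j}V_j$ has an index of size at least $l$. So these
products contribute $O(l^{-\infty})$ in total, as do the terms with
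$|j|\ge l$. In the remaining sum we pair $j$ with $-j$:
\begin{equation}\label{eq:cancel}
\sum_{0<|j|<l}\frac{V_{-j}V_j}{j(2l+j)}
=-2\sum_{0<j<l}\frac{V_{-j}V_j}{4l^2-j^2}=O(l^{-2})
\quad\text{in }L^\infty .
\end{equation}
Replacing $\theta$ by $-\theta$ gives the same bound for $be^{-il\theta}$.
Hence $\|\cP VSV\cP u\|\le Cl^{-2}$. This proves \eqref{eq:goal} and completes
the proof of Theorem~\ref{thm:free}.
\end{proof}

\begin{thebibliography}{GoKr}

\bibitem[Chr]{Chr}
T.~J. Christiansen, \emph{Resonances for Schr\"odinger operators on infinite
cylinders and other products}, Anal. PDE \textbf{16} (2023), no.~7.
Theorem and section numbers refer to the 2020 preprint, arXiv:2011.14513.

\bibitem[Dro]{Dro}
A. Drouot, \emph{Scattering resonances for highly oscillatory potentials},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51} (2018), 865--925;
arXiv:1509.04198.

\bibitem[DyZw]{DyZw}
S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering
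resonances}, Graduate Studies in Mathematics 200, Amer. Math. Soc.,
Providence, RI, 2019.

\bibitem[GoKr]{GoKr}
I.~C. Gohberg and M.~G. Kre\u{\i}n, \emph{Systems of integral equations on a
half line with kernels depending on the difference of arguments}, Amer. Math.
Soc. Transl. (2) \textbf{14} (1960), 217--287.

\bibitem[GoSi]{GoSi}
I.~C. Gohberg and E.~I. Sigal, \emph{An operator generalization of the
logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR-Sb.
\textbf{13} (1971), no.~4, 603--625.

\bibitem[Mel]{Mel}
R.~B. Melrose, \emph{The Atiyah--Patodi--Singer index theorem}, Research Notes
in Mathematics 4, A K Peters, Wellesley, MA, 1993.

\end{thebibliography}

\end{document}
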